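\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ct}{\mathcal{C}^2}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Testing the Two-Variable Fragment with Counting]{Testing the Two-Variable Fragment with Counting on Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On graphs of bounded degree, all properties definable in two-variable logic with counting quantifiers, and all first-order properties closed under lifts, are testable with one-sided error and $O(1/\eps)$ queries. With three variables, testability fails already at degree~3.
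\end{abstract}

\maketitle

\section{Introduction}

A \emph{tester} for a property of finite structures is a randomized algorithm which inspects a small part of its input, and distinguishes structures having the property from those which cannot acquire it unless an $\eps$-fraction of the data is changed. Suppose, for example, that a personnel database is meant to contain no cycle of three employees, each reporting to the next:
\begin{equation}\label{eq:ex1}
\forall x\forall y\forall z\,\neg\big(\mathrm{rep}(x,y)\wedge\mathrm{rep}(y,z)\wedge\mathrm{rep}(z,x)\big).
\end{equation}
Suppose also that everyone reports to exactly one manager, and that every manager has at least two subordinates:
\begin{equation}\label{eq:ex2}
\forall x\,\exists_{=1}y\,\big(\mathrm{rep}(x,y)\wedge\mathrm{mgr}(y)\big)\;\wedge\;
\forall x\,\big(\mathrm{mgr}(x)\rightarrow\exists_{\geq2}y\;\mathrm{rep}(y,x)\big).
\end{equation}
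If each individual occurs in boundedly many facts, either constraint can be checked at a randomly chosen individual in constant time. For \eqref{eq:ex1}, such spot checks obviously yield a tester, since each violation can be cured by deleting a fact. For \eqref{eq:ex2}, matters are less clear. Curing one violation may create another, and we have to exclude the possibility that a database with very few violations is nevertheless far from every model.

We work in the \emph{bounded-degree model} of Goldreich and Ron~\cite{GR02}, and call a property \emph{testable} if it has a tester whose number of queries is independent of the size of the input. Every property of planar graphs, and more generally of hyperfinite graphs, is testable in this model~\cite{NS13}. Adler and Harwath~\cite{AH18} asked whether the same is true of every first-order property. Adler, K\"ohler and Peng~\cite{AKP24} showed that it is not, and took up the question of \emph{which} first-order properties are testable. They answered it for quantifier prefixes: all $\exists^*\forall^*$-sentences are testable, but some $\forall^*\exists^*$-sentence is not. They also gave testers for certain sentences requiring or forbidding a single type of neighbourhood. The other general results on logically defined properties known to us restrict the input, to bounded treewidth~\cite{AH18} or to bounded component size~\cite{AS26}.

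The purpose of this paper is to answer the question for the other standard hierarchy of first-order fragments, that given by the number of variables. We denote by $\FO^k$ the fragment with $k$ variables, and by $\mathcal C^k$ its extension with the \emph{counting quantifiers} $\exists_{\leq m}$, $\exists_{\geq m}$ and $\exists_{=m}$. Thus \eqref{eq:ex2} is a sentence of $\Ct$. This logic allows arbitrary quantifier alternation, includes the common description logics with number restrictions, and can force its models to be far from hyperfinite. As far as we know, testability had not been determined even for $\FO^2$.

We show that every $\Ct$-sentence is testable, with one-sided error and $O(1/\eps)$ queries (Theorem~\ref{thm:main}), whereas some $\FO^3$-sentence is not testable on simple graphs of degree at most~3 (Theorem~\ref{thm:three}). That is: the $k$-variable properties of graphs of degree at most $d$ are all testable if and only if $k\leq2$ or $d\leq2$. The positive result is the main one. It survives the addition of constraints such as \eqref{eq:ex1} and of path-functional dependencies, and it implies that all first-order properties of graphs of large girth are testable.

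These results rest on a statement about repairs. A \emph{lift} of a graph is a covering graph with fibres of equal size. We prove that, if a property is defined by permitted neighbourhoods and is closed under lifts, then any graph with $k$ forbidden neighbourhoods can be repaired by $O(k)$ modifications, provided that the property has a member of the right order (Theorem~\ref{thm:repair}). Goldreich and Ron~\cite{GR11} asked whether local violations can always be repaired without a chain reaction, and the answer in general is negative~\cite{AKP24}; closure under lifts is thus a sufficient condition. We deduce that every first-order property closed under lifts is testable (Theorem~\ref{thm:lifts}). The same argument gives a tester with $O(1/\eps^2)$ queries for every property determined by a fixed number of rounds of colour refinement, and so for every property recognized by a message-passing graph neural network (Theorem~\ref{thm:hist}). We do not obtain a characterization of all testable first-order properties, and our constants are very large.

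The proof adapts two devices from the study of finite satisfiability: the removal of short cycles by passing to a cover~\cite{Ott04}, and the counting of local configurations by linear inequalities~\cite{Cal96,Pra07}. The two are combined in~\cite{KP17} to handle counting quantifiers together with path-functional dependencies. There, one is free to enlarge a model, or to build it afresh; here, the vertex set is given, and nearly all edges must be left alone. Sec.~\ref{sec:unfold} shows how to remove the short cycles near one vertex at constant cost, by rewiring several identical neighbourhoods into a lift of one of them. Sec.~\ref{sec:splice} uses the resulting trees as buffers, through which a piece of one graph can be attached to another. Sec.~\ref{sec:lp} finds a suitable piece by linear programming, and Sec.~\ref{sec:test} derives the testers. Sec.~\ref{sec:three} obtains the lower bound by an encoding of the expanders of~\cite{AKP24}.

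Several further ingredients have precedents. Exchanging edges between similar neighbourhoods is familiar from~\cite{FSV95,FPS15}, and describing tree-like neighbourhoods by coloured half-edges from~\cite{BC15}. Lazarovich and Levit~\cite{LL23} correct an approximate solution of a linear system to an exact one in their proof that virtually free groups are stable in permutations. Planting a bounded substructure, and adjusting the number of vertices arithmetically, occur in~\cite{AKP24} and~\cite{AS26}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and testers}
Fix a finite signature of unary and binary predicates. We regard a finite structure as a labelled simple graph, in which distinct elements are adjacent if some binary predicate relates them in either direction. An ordered pair $(u,v)$ of adjacent vertices is a \emph{dart}, and $(v,u)$ is its \emph{reverse}. The label $\lambda(v)$ of a vertex records the atoms true of $v$ alone, including loops. The label $\lambda(u,v)$ of a dart records the atoms involving both $u$ and $v$, and so determines $\lambda(v,u)$. Nothing changes if the labels are confined to given sets, closed under reversal. With one label of each sort, we obtain ordinary undirected graphs, which we call \emph{plain}.

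Fix also an integer $d\geq1$. By a \emph{graph} we mean such a labelled graph with maximum degree at most $d$. We write $|G|$ for the order of $G$, and $\sqcup$ for disjoint union; the empty graph is allowed as an auxiliary object. The \emph{$r$-ball} of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. There are finitely many $r$-balls up to isomorphism, and we denote by $b_r$ the largest order of any of them.

If $|G|=|H|$, then $\dist(G,H)$ is the least number of vertex labels and (labelled) edges that must be changed, inserted or deleted to make $G$ isomorphic to $H$. A \emph{property} $\cP$ is a class of graphs closed under isomorphism. We write $\dist(G,\cP)$ for the least distance from $G$ to a member of $\cP$ of the same order, or $\infty$ if there is none. A graph $G$ of order $n$ is \emph{$\eps$-far} from $\cP$ if $\dist(G,\cP)>\eps dn$.

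A \emph{tester} for $\cP$ is given $n$ and $\eps\in(0,1]$, and may query the label and the labelled adjacency list of any vertex. It must accept members of $\cP$, and reject graphs $\eps$-far from $\cP$, each with probability at least $2/3$. It has \emph{one-sided error} if members of $\cP$ are always accepted. Throughout, constants may depend on the signature, on $d$, and on the property and radii under discussion, but never on the input graph or on $\eps$.

We need the following form of Hanf's theorem. Say that two vectors \emph{agree up to $t$} if corresponding entries are either equal or both at least $t$.

\begin{thm}[\cite{FSV95}]\label{thm:hanf}
For every first-order sentence $\phi$ there exist $r,t\geq1$ with the following property. If the numbers of occurrences of the various $r$-balls in two graphs agree up to $t$, then both graphs satisfy $\phi$ or neither does.
\end{thm}

\subsection{Colours}
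\emph{Colour refinement} assigns to each vertex $v$ of a graph the values $\chi_0(v)=\lambda(v)$ and
\[
\chi_{i+1}(v)=\Big(\chi_i(v),\ \big\{\!\!\big\{(\lambda(v,w),\chi_i(w)) : w\text{ adjacent to }v\big\}\!\!\big\}\Big),
\]
where the double braces denote a multiset. The value $\chi_i(v)$ depends only on the $i$-ball of $v$. It determines $\chi_j(v)$ for all $j\leq i$, and if $i\geq1$ it determines the degree of $v$. The \emph{histogram} $h_i(G)$ is the vector recording how many vertices of $G$ have each possible value of $\chi_i$. We always use the $\ell_1$-norm on vectors.

Call $\cP$ a \emph{threshold property} if, for some $r,t\geq1$, no member of $\cP$ has a histogram $h_r$ agreeing up to $t$ with that of a non-member. This remains true when $r$ or $t$ is increased. The next lemma is a bounded-degree version of the well-known connection between $\Ct$ and colour refinement~\cite{IL90}.

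\begin{lem}\label{lem:c2}
Every $\Ct$-sentence defines a threshold property.
\end{lem}

\begin{proof}
Write the sentence using only quantifiers $\exists_{\geq j}$ with $j\leq m$. Let $r$ be its quantifier depth, put $t=m+d+1$, and suppose that $h_r(G)$ and $h_r(H)$ agree up to $t$. Then so do $h_i(G)$ and $h_i(H)$, for all $i\leq r$. By the \emph{position} of a pair of vertices we mean whether they are equal, adjacent (and with what label), or neither. We claim that, for $i\leq r$, a pair $(u,v)$ in $G$ and a pair $(u',v')$ in $H$ satisfy the same subformulas of depth at most $i$, provided that they have the same position, $\chi_i(u)=\chi_i(u')$ and $\chi_i(v)=\chi_i(v')$. The lemma follows from the case $i=r$.

The claim is clear for $i=0$. For the inductive step, suppose $\chi_{i+1}(u)=\chi_{i+1}(u')$. Classify the vertices $v$ of $G$ by $\chi_i(v)$ and the position of $(u,v)$, and do likewise in $H$. Corresponding classes of equal or adjacent vertices have the same size. The sizes of the remaining classes are obtained from $h_i(G)$ and $h_i(H)$ by subtracting the same numbers, each at most $d+1$, and so they agree up to $m$. Hence $u$ and $u'$ agree on any subformula $\exists_{\geq j}y\,\psi$ with $\psi$ of depth at most $i$. The other variable is treated symmetrically.
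\end{proof}

From now until the end of Sec.~\ref{sec:lp}, we fix integers
\[
r\geq1\qquad\text{and}\qquad R\geq2r+1,
\]
and write $h$ for $h_R$. The \emph{colour} of a vertex $v$ is $\chi_R(v)$, and the \emph{colour} of a dart $(u,v)$ is the triple $(\chi_{R-1}(u),\lambda(u,v),\chi_{R-1}(v))$. We consider only colours occurring in some graph. A dart colour $\gamma$ determines the colour $\bar\gamma$ of the reverse dart. A vertex colour $\tau$ determines a value $\tau|_i$ of $\chi_i$ for each $i\leq R$. It also determines, for each $\gamma$, the number $m_\tau(\gamma)$ of darts of colour $\gamma$ leaving the vertex.

\begin{lem}\label{lem:consistent}
Let $c$ assign a vertex colour to each vertex of a graph. Suppose that each vertex $v$ has label $c(v)|_0$ and, for each $\gamma$, exactly $m_{c(v)}(\gamma)$ neighbours $w$ with $(c(v)|_{R-1},\lambda(v,w),c(w)|_{R-1})=\gamma$, and has no other neighbours. Then $\chi_R=c$.
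\end{lem}

\begin{proof}
We show by induction that $\chi_i(v)=c(v)|_i$ for all $v$. This holds for $i=0$. Suppose it holds for some $i<R$, and let $v'$ be a vertex of colour $c(v)$ in any graph. The multiset of pairs $(\lambda(v,w),c(w)|_{R-1})$ at $v$ equals the multiset of pairs $(\lambda(v',w'),\chi_{R-1}(w'))$ at $v'$. Truncating the second components to depth $i$ gives $\chi_{i+1}(v)=\chi_{i+1}(v')=c(v)|_{i+1}$.
\end{proof}

In particular, if we rewire a graph so that every dart leaving a vertex is replaced by a dart of the same (old) colour, then no vertex changes colour.

\subsection{Lifts and local properties}
An \emph{$N$-lift} of $G$, for $N\geq1$, is obtained by replacing each vertex $v$ by a \emph{fibre} $\{v\}\times\{1,\dots,N\}$, and each edge by a perfect matching between the fibres of its ends, with labels inherited. Lifts need not be connected. A disjoint union of lifts of $G$ is a lift of $G$, and so is a lift of a lift of $G$. The definition extends to multigraphs, where a loop is lifted using a permutation of the fibre. The following fact is standard (cf.~\cite{Ott04}).

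\begin{lem}\label{lem:girth}
For any $g$, every finite multigraph has a lift of girth greater than $g$.
\end{lem}

\begin{proof}
Orient the edges, and regard them as generators of a free group. Since free groups are residually finite, there is a finite quotient $Q$ in which no non-empty reduced word of length at most $g$ is trivial. Index the fibres by $Q$, and, for each edge $e$ from $u$ to $v$, join $(u,q)$ to $(v,qe)$. A cycle in this lift spells a reduced word that is trivial in $Q$.
\end{proof}

Let $\cB$ be a set of $r$-balls, taken up to isomorphism. Call a vertex \emph{good} (for $\cB$) if its $r$-ball is in $\cB$, and \emph{bad} otherwise. We denote by $\cL(\cB)$ the class of graphs with no bad vertices, and call properties of this form \emph{$r$-local}, or simply \emph{local}. An $r$-local property is also $r'$-local for all $r'\geq r$.

The \emph{period} of $\cB$ is the greatest common divisor of the orders of the members of $\cL(\cB)$; it is $0$ if the only member is the empty graph. Since $\cL(\cB)$ is closed under disjoint union, every sufficiently large multiple of the period is the order of a member.

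\section{Unfoldings of Balls}\label{sec:unfold}

Our repairs will alter the balls of many good vertices, but only by opening up cycles. This section makes that idea precise. An \emph{immersion} is a map between graphs which preserves adjacency and all labels, and is injective on the neighbours of each vertex. Let $B$ be an $r$-ball with root $x$. An \emph{unfolding map} is an immersion $f\colon B\to F$ such that every vertex at distance less than $r$ from $x$ has the same degree as its image. A set $\cB$ of $r$-balls is \emph{closed} if, for every unfolding map $f\colon B\to F$ taking the root to a good vertex, we have $B\in\cB$.

\begin{lem}\label{lem:root}
If $f\colon B\to F$ is an unfolding map and $x$ is the root of $B$, then $\chi_r(x)=\chi_r(f(x))$.
\end{lem}

\begin{proof}
At vertices within distance $r-1$ of $x$, the map $f$ is a bijection on neighbours. By induction on $i$, therefore, it preserves $\chi_i$ at all vertices within distance $r-i$ of $x$.
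\end{proof}

\begin{lem}\label{lem:tree}
Let $y$ and $y'$ be vertices of graphs $F$ and $F'$ with $\chi_j(y)=\chi_j(y')$. Let $T$ be a subtree of $F$, rooted at $y$, of height at most $j$. Then there is an immersion $f\colon T\to F'$ with $f(y)=y'$, such that $\chi_{j-i}(f(z))=\chi_{j-i}(z)$ for every $z$ at depth $i$, these values being computed in $F'$ and $F$.

Moreover, if $y$ has a single child $w$, we may take $f(w)$ to be any neighbour $w'$ of $y'$ with $\lambda(y',w')=\lambda(y,w)$ and $\chi_{j-1}(w')=\chi_{j-1}(w)$.
\end{lem}

\begin{proof}
Suppose $f$ has been defined down to depth $i<j$, and let $z$ have depth $i$. Since $\chi_{j-i}(z)=\chi_{j-i}(f(z))$, there is a bijection between the neighbours of $z$ and those of $f(z)$ preserving dart labels and $\chi_{j-i-1}$. If $z$ has a parent $u$, then $u$ and $f(u)$ agree in both respects, so the bijection can be chosen to match them. At the root, it can similarly be chosen to match $w$ with $w'$. Use it to define $f$ on the children of $z$.
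\end{proof}

The next lemma is an instance of the classical completion of an immersion to a covering~\cite{Sta83}.

\begin{lem}\label{lem:closed}
If a class of graphs is closed under lifts, then the set $\cB$ of $r$-balls occurring in its members is closed. In particular, every $r$-local property closed under lifts has the form $\cL(\cB)$ with $\cB$ closed.
\end{lem}

\begin{proof}
Let $f\colon B\to F$ be an unfolding map taking the root to a good vertex. The image of $f$ lies in the $r$-ball of that vertex, so we may assume that $F$ belongs to the class. For each vertex $v$ of $F$, enlarge $f^{-1}(v)$ by new vertices to a fibre of size $2|B|$. Since $f$ is an immersion, the edges of $B$ over any edge of $F$ form a partial matching between two fibres. Each fibre has at least $|B|$ new vertices, so we can extend this to a perfect matching without adding an edge between two vertices of $B$.

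The result is a lift of $F$ containing $B$ as an induced subgraph. Vertices at distance less than $r$ from the root have acquired no new neighbours. Hence $B$ is an $r$-ball of the lift.
\end{proof}

Lemma~\ref{lem:girth} removes all the short cycles of a graph, at the price of multiplying its order. We now show that, if some neighbourhood occurs often enough, its short cycles can be removed in place. Call a collection of balls in a graph \emph{separated} if they are pairwise disjoint and no edge joins two of them.

\begin{lem}\label{lem:local}
Let $s\geq1$ and $\rho=s+R$. There exists $N$ such that the following holds. Let $p_1,\dots,p_N$ be vertices of $G$ whose $\rho$-balls are isomorphic and separated, and let $W$ be the set of vertices within distance $s$ of some $p_i$. Then, by changing only edges with both ends in $W$, we can obtain a graph $G_1$ such that:
\begin{enumerate}
\item[(i)] every vertex has the same colour in $G_1$ as in $G$;
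\item[(ii)] for any closed set of $r$-balls, every vertex that is good in $G$ is good in $G_1$;
\item[(iii)] the $s$-ball of $p_1$ in $G_1$ is a tree, and is contained in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:girth}, and taking disjoint copies, we may choose $N$ so that every $s$-ball has an $N$-lift of girth greater than $2s+1$. Identify the union of the given $\rho$-balls with $U\times\{1,\dots,N\}$, where $U$ is one of them. Let $U_0$ be the $s$-ball of the root of $U$, so that $W=U_0\times\{1,\dots,N\}$. Replace the edges within $W$ by those of an $N$-lift of $U_0$ of girth greater than $2s+1$. In the resulting graph $G_1$, the set $U\times\{1,\dots,N\}$ induces a lift of $U$.

For $y\in U_0$, the $R$-ball of $(y,i)$ in $G$ lies within the $i$th copy of $U$, so the colour of $(y,i)$ does not depend on $i$. Each dart has therefore been replaced by one of the same colour, and (i) follows from Lemma~\ref{lem:consistent}.

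For (ii), let $B$ be the $r$-ball of $v$ in $G_1$. It suffices to find an unfolding map $B\to G$ fixing $v$. If $B$ avoids $W$, take the inclusion. Otherwise, every vertex of $B$ is within distance $2r$ of $W$, and distances to $W$ are the same in $G$ and $G_1$. Since $s+2r<\rho$, all the vertices of $B$ and their neighbours lie in $U\times\{1,\dots,N\}$. Writing $v=(y_0,i_0)$, take the map $(y,i)\mapsto(y,i_0)$.

For (iii), a walk of length at most $s$ from $p_1$ projects to a walk from the root of $U$, and so stays in $W$. Finally, an $s$-ball with no cycle of length at most $2s+1$ is a tree.
\end{proof}

\section{Changing the Histogram}\label{sec:splice}

Two graphs with the same histogram may be far apart: all plain cubic graphs of a given order have the same histogram. The task of this section is to show that a graph can nevertheless be given any nearby, realizable histogram by a small modification, and that its bad vertices can be eliminated at the same time.

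\begin{thm}\label{thm:splice}
There is a constant $C$ with the following property. Let $\cB$ be a closed set of $r$-balls, let $H\in\cL(\cB)$, and let $G$ be a graph with $|G|=|H|$. Let $k$ be the sum of $\|h(G)-h(H)\|$ and the number of bad vertices of $G$. Then there exists $G'\in\cL(\cB)$ with $h(G')=h(H)$ and $\dist(G,G')\leq Ck$.
\end{thm}

We shall replace a small part of $G$ by a part of $H$. The cut edges cannot simply be joined to one another, since a ball might then contain cycles drawn from two different places, and there is no reason for such a ball to be in $\cB$. Instead, each cut edge will be attached to a tree supplied by Lemma~\ref{lem:local}.

\begin{proof}
We may assume $k\geq1$. Let $s=b_r$, and take $\rho$ and $N$ from Lemma~\ref{lem:local}. Let $\Gamma$ be the number of dart colours and $\beta$ the number of $\rho$-balls, and put
\[
c=\Gamma+b_r+1,\qquad a=d\,c\,b_{2\rho+1}\,(1+dN\beta).
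\]
The construction has four steps.

\medskip\noindent\textbf{Step 1} (Choosing the parts to be exchanged).
For each dart colour, count the darts of that colour in $G$. One of the $\Gamma+1$ disjoint intervals $(a^jk,a^{j+1}k]$, where $0\leq j\leq\Gamma$, contains none of these counts. Let $M=a^jk$ for such a $j$. Then every dart colour is either \emph{rare}, occurring at most $M$ times in $G$, or \emph{common}, occurring more than $aM$ times. Note that $\gamma$ is common if and only if $\bar\gamma$ is. Call a vertex colour $\tau$ \emph{rare} if $m_\tau(\gamma)>0$ for some rare $\gamma$. At most $\Gamma M$ vertices of $G$ have a rare colour.

Let $S\subseteq V(G)$ initially consist of all vertices of rare colour and all vertices within distance $r$ of a bad vertex. By adding at most $k$ further vertices to $S$, we ensure that no colour occurs more often in $V(G)\setminus S$ than in $H$. Thus
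\[
|S|\leq\Gamma M+b_rk+k\leq cM.
\]
Choose $T\subseteq V(H)$ so that every colour occurs equally often in $V(H)\setminus T$ and in $V(G)\setminus S$. (Colours are always computed in the whole of $G$ or $H$.) Then $|T|=|S|$. The vertex set of $G'$ will be
\[
X=(V(G)\setminus S)\cup T.
\]
Each colour occurs as often in $X$ as in $H$.

\medskip\noindent\textbf{Step 2} (Pairing the cut edges).
Call a dart $(u,v)$ of $G\sqcup H$ \emph{loose} if $u\in X$ and $v\notin X$, and call $u$ its \emph{tail}. There are at most $2d|S|$ loose darts, and all of them have common colours. Indeed, for a loose dart of $G$, the colour of $u$ is not rare, because $u\notin S$. For a loose dart of $H$, the colour of $v$ occurs in $V(G)\setminus S$, and so is not rare.

The number of darts of colour $\gamma$ starting in $X$ is determined by the colours of the vertices in $X$, and hence equals the number of darts of colour $\gamma$ in $H$. Reversal is an involution without fixed points both on the darts of $H$ and on the darts with both ends in $X$. Subtracting, we see that there are equally many loose darts of colours $\gamma$ and $\bar\gamma$, and that their number is even if $\gamma=\bar\gamma$. We may therefore divide the loose darts into at most $d|S|$ pairs, each consisting of a dart of some colour $\gamma$ and a dart of colour $\bar\gamma$.

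\medskip\noindent\textbf{Step 3} (Preparing the trees).
For each pair, with colours $\gamma$ and $\bar\gamma$, choose $N\beta$ vertices of $G$ from which a dart of colour $\gamma$ leaves. We require all the chosen vertices, over all the pairs, to be at distance greater than $2\rho+1$ from one another and from $S$. This can be done greedily. Since $\gamma$ is common, there are more than $aM/d$ candidates, while the number excluded never exceeds
\[
b_{2\rho+1}\big(|S|+dN\beta|S|\big)\leq aM/d.
\]
Among the vertices chosen for each pair, some $N$ have isomorphic $\rho$-balls. Apply Lemma~\ref{lem:local} to these groups of $N$ vertices in turn; no application affects an edge incident with the $\rho$-balls of another group. Let $G_1$ be the result, and let $F=G_1\sqcup H$.

No colour has changed, no good vertex has become bad, and no edge incident with $S$ has been altered. By the choice of $S$, it follows that
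\begin{equation}\label{eq:good}
\text{every vertex within distance $r$ of $X$ in $F$ is good.}
\end{equation}
Furthermore, each pair now has its own vertex $p$ whose $s$-ball $Y_p$ in $F$ is a tree. The trees $Y_p$ are pairwise disjoint, lie in $X$, and contain no tails. Since $p$ has kept its colour, we can choose a dart $(p,q)$ of $F$ with colour $\gamma$. Call $p$ and $q$ the \emph{gates} of the pair.

\medskip\noindent\textbf{Step 4} (Rewiring).
Let $G_2$ be the subgraph of $F$ induced by $X$, with the edge between the two gates of each pair deleted. Consider a pair whose loose darts have colours $\gamma$ and $\bar\gamma$, and tails $u$ and $v$ respectively (possibly $u=v$). Add an edge from $u$ to $q$ with the label of the first loose dart, and an edge from $v$ to $p$ with the label of the second. Call these edges \emph{links}. Doing this for every pair yields $G'$.

Each gate lies on exactly one link. A gate is not a tail, and all its neighbours in $G_2$ lie in $Y_p$, which contains no tail. So we have created no loops or parallel edges. At $u$ and $v$, the loose darts have been replaced by darts of colours $\gamma$ and $\bar\gamma$. At $p$, the dart $(p,q)$ has been replaced by $(p,v)$, again of colour $\gamma$; and similarly at $q$. By Lemma~\ref{lem:consistent}, every vertex has the same colour in $G'$ as in $F$, whence $h(G')=h(H)$.

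Identify $T$ with $S$ in any way. Then $G'$ differs from $G$ in at most $|S|$ labels, in edges incident with $S$, and in a bounded number of further edges for each pair. Since $|S|\leq ca^\Gamma k$, we have $\dist(G,G')=O(k)$.

\medskip
It remains to show that $G'\in\cL(\cB)$. Let $B$ be the $r$-ball of a vertex $x$ in $G'$. If $B$ contains no link, then it is a subgraph of $F$. The inclusion is then an unfolding map, because degrees in $G'$ and $F$ agree, and so $B\in\cB$ by \eqref{eq:good}.

Suppose, then, that $B$ contains a link, and consider the components left when all links are deleted from $B$. Each is a connected subgraph of $G_2$ with at most $b_r=s$ vertices. A component containing one of the gates $p,q$ therefore lies in the tree $Y_p$, and does not use the edge $pq$. Such a component is a tree, contains no tail, and contains no second gate; hence it meets exactly one link. Every link joins a component of this sort to a component without gates. Since $B$ is connected, there is exactly one component $B_0$ without gates, and $B$ consists of $B_0$ together with disjoint trees, each attached to $B_0$ by a single link.

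Define $f\colon B\to F$ as follows. On $B_0$, let $f$ be the inclusion. Consider a tree attached by a link $(u,w)$, with $u\in B_0$, and let $(u,w')$ be the loose dart that this link replaced. The tree together with the link, rooted at $u$, has height at most $2r$. The vertex $u$ has the same colour in $G'$ and $F$, and the darts $(u,w)$ and $(u,w')$ have the same colour. By Lemma~\ref{lem:tree} with $j=R$, we may extend $f$ to an immersion of this tree with $f(w)=w'$. As $R>2r$, each of its vertices has the same value of $\chi_1$ as its image.

Different links at $u$ replaced different loose darts, and loose darts do not belong to $G_2$. So $f$ is injective on the neighbours of $u$, and is an immersion of the whole of $B$. Every vertex of $B$ has the same degree in $G'$ as its image has in $F$, so $f$ is an unfolding map. Finally, $x$ is within distance $r$ of $B_0$ in $B$, whence $f(x)$ is within distance $r$ of $X$ in $F$. By \eqref{eq:good}, $f(x)$ is good; and since $\cB$ is closed, $B\in\cB$.
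\end{proof}

\section{Reduction to Linear Programming}\label{sec:lp}

In order to repair $G$ using Theorem~\ref{thm:splice}, we need a graph $H\in\cL(\cB)$ whose histogram is close to that of $G$. In this section we obtain $H$ from a system of linear constraints.

Fix a closed set $\cB$ of $r$-balls. Call a vertex colour \emph{admissible} if it is the colour of a good vertex in some graph. Introduce a real variable $x_\tau$ for each admissible $\tau$, and let $\mathcal E$ be the system
\begin{align}
x_\tau&\geq0&&\text{for all admissible }\tau,\\
\sum_\tau x_\tau\big(m_\tau(\gamma)-m_\tau(\bar\gamma)\big)&=0&&\text{for all dart colours }\gamma.\label{eq:balance}
\end{align}
We regard a solution as a vector indexed by all vertex colours, with zero entries at the inadmissible ones.

\begin{lem}\label{lem:realize}
Every integer solution of $\mathcal E$ has a positive multiple which is the histogram of a member of $\cL(\cB)$.
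\end{lem}

\begin{proof}
Given a solution $(x_\tau)$, take $2x_\tau$ vertices intended to have colour $\tau$. Give each of them the label $\tau|_0$ and $m_\tau(\gamma)$ half-edges of colour $\gamma$, for every $\gamma$. By \eqref{eq:balance}, the half-edges of colours $\gamma$ and $\bar\gamma$ are equally numerous, and their number is even. Join them in pairs, $\gamma$ with $\bar\gamma$, to form a labelled multigraph. By Lemma~\ref{lem:girth}, this has a lift $Z$ of girth greater than $2r+1$. By Lemma~\ref{lem:consistent}, the vertices of $Z$ have their intended colours.

Every $r$-ball of $Z$ is a tree whose root has the colour of some good vertex. Lemma~\ref{lem:tree}, with $j=R$, provides an unfolding map taking the root to that vertex. Since $\cB$ is closed, $Z\in\cL(\cB)$.
\end{proof}

\begin{lem}\label{lem:near}
Let $G$ have $k$ bad vertices.
\begin{enumerate}
\item[(i)] If the period of $\cB$ is $0$, then $|G|=O(k+1)$.
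\item[(ii)] If $\cL(\cB)$ has a member of order $|G|$, then it has a member $H$ of that order with $\|h(G)-h(H)\|=O(k+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf x$ be the result of replacing the inadmissible entries of $h(G)$ by zero, so that $\|h(G)-\mathbf x\|\leq k$. The vector $h(G)$ satisfies the equations \eqref{eq:balance} if the sums are taken over all colours. Hence $\mathbf x$ violates them by a total of at most $2dk$. By Hoffman's theorem~\cite{Hof52}, the distance from any point to the solution set of a fixed, solvable system of linear inequalities is at most a constant times its total violation of them. So $\mathcal E$ has a real solution $\mathbf x'$ with $\|\mathbf x-\mathbf x'\|=O(k)$.

The solutions of $\mathcal E$ form a rational polyhedral cone. By Lemma~\ref{lem:realize}, this cone is generated by the histograms of finitely many graphs $Z_1,\dots,Z_q\in\cL(\cB)$, which we fix independently of $G$. Write $\mathbf x'=\sum_j\alpha_jh(Z_j)$ with all $\alpha_j\geq0$, and let $H_0$ be the disjoint union of $\lfloor\alpha_j\rfloor$ copies of each $Z_j$. Then $H_0\in\cL(\cB)$ and
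\begin{equation}\label{eq:H0}
\|h(G)-h(H_0)\|=O(k+1).
\end{equation}
If the period is $0$, then $H_0$ is empty, and (i) follows.

For (ii), let $n=|G|$. Choose a constant $n_0$ such that every multiple of the period which is at least $n_0$ is the order of a member of $\cL(\cB)$. Delete copies of the $Z_j$ from $H_0$, one at a time, until the remaining graph $H_1$ is empty or has order at most $n-n_0$. By \eqref{eq:H0}, this deletes $O(k+1)$ vertices, and $n-|H_1|=O(k+1)$. Now $n-|H_1|$ is either $n$ itself or a multiple of the period which is at least $n_0$. In both cases it is the order of some $H_2\in\cL(\cB)$. Take $H=H_1\sqcup H_2$.
\end{proof}

\begin{thm}\label{thm:repair}
For every closed set $\cB$ of $r$-balls there is a constant $C$ such that, if $G$ has $k$ bad vertices and $\cL(\cB)$ has a member of order $|G|$, then $\dist(G,\cL(\cB))\leq Ck$.
\end{thm}

\begin{proof}
If $k=0$ there is nothing to prove. Otherwise, apply Theorem~\ref{thm:splice} to the graph $H$ of Lemma~\ref{lem:near}(ii).
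\end{proof}

By Lemma~\ref{lem:closed}, this theorem applies to every local property closed under lifts. Such a property therefore has a \emph{proximity-oblivious} tester in the sense of~\cite{GR11}, with linear detection probability. We reject outright if no member has order $n$; otherwise we inspect a single random vertex, and reject if it is bad.

\section{Testability of $\Ct$}\label{sec:test}

A $\Ct$-sentence need not define a local property, nor one closed under lifts: it may say, for instance, that there is exactly one managing director. We deal with this by setting aside a bounded part of the graph. A \emph{frame} for a property $\cP$ is a pair $(\cB,K)$, where $\cB$ is a closed set of $r$-balls and $K$ a graph, such that $K\sqcup F\in\cP$ for all $F\in\cL(\cB)$.

\begin{lem}\label{lem:frame}
Let $\cP$ be a property, and let $r\geq1$ and $t\geq0$. Suppose that, for every $H\in\cP$, there is a frame $(\cB,K)$ for $\cP$ such that $H$ has at most $t$ vertices that are bad for $\cB$, and $|H|-|K|$ is a multiple of the period of $\cB$. Then $\cP$ is testable with one-sided error and $O(1/\eps)$ queries.
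\end{lem}

\begin{proof}
There are only finitely many sets of $r$-balls. For each closed $\cB$ of positive period, and each residue class modulo that period, select one frame $(\cB,K)$ with $|K|$ in that class, if there is any. Let $q$ be the number of frames selected. Call a selected frame \emph{relevant} to $n$ if $n-|K|$ is a multiple of its period.

Let $n_1$ and $n_2$ be sufficiently large constants. If $n<n_1/\eps$, the tester reads the whole input and answers correctly. Otherwise, it explores the $r$-balls of $\lceil n_2/\eps\rceil$ independent, uniformly random vertices. It accepts if and only if, for some relevant frame, at most $t$ distinct vertices in the sample are bad.

Suppose that the input $H$ is in $\cP$, with $|H|\geq n_1$, and let $(\cB,K)$ be the frame supplied by the hypothesis. By Lemma~\ref{lem:near}(i), its period is positive, provided $n_1$ is large enough. Some selected frame with the same set $\cB$ is then relevant, and the tester accepts.

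Now suppose that the input $G$ is $\eps$-far from $\cP$, with $n\geq n_1/\eps$. Let $(\cB,K)$ be any relevant frame, and let $k$ be the number of bad vertices of $G$. Deleting any $|K|$ vertices of $G$ leaves a graph with at most $k+b_r|K|$ bad vertices, whose order is a large multiple of the period. By Theorem~\ref{thm:repair}, this graph is within distance $O(k+1)$ of some $F\in\cL(\cB)$. Since $K\sqcup F\in\cP$, we obtain
\[
\eps n<\dist(G,\cP)\leq C(k+1),
\]
where $C$ may be taken to be the same for all the selected frames. If $n_1\geq C(4t+2)$, it follows that $k\geq\eps n/2C\geq2t+1$.

Hence, so long as at most $t$ bad vertices have been seen, each sample reveals a new one with probability at least $\eps/4C$. The expected number of samples needed to see $t+1$ of them is at most $4C(t+1)/\eps$. If $n_2\geq12qC(t+1)$, Markov's inequality shows that this frame leads to acceptance with probability at most $1/3q$. Summing over the relevant frames completes the proof.
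\end{proof}

We can now prove the main result. Recall that an \emph{existential} sentence is a first-order sentence with quantifier prefix $\exists^*$.

\begin{thm}\label{thm:main}
Every property definable in $\Ct$ is testable with one-sided error and $O(1/\eps)$ queries. More generally, the same holds for any finite union of properties of the form $\cP_1\cap\cP_2\cap\cP_3$, where $\cP_1$ is a threshold property, $\cP_2$ is defined by an existential sentence, and $\cP_3$ is local and closed under lifts.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:c2}, it is enough to prove the second statement. Choose $r$ and $t$ large enough to serve for all the threshold properties and local properties involved. Let $H$ belong to one of the intersections $\cP_1\cap\cP_2\cap\cP_3$. By Lemma~\ref{lem:closed}, we may write $\cP_3=\cL(\cB_3)$ with $\cB_3$ closed.

Let $\cB$ consist of those balls in $\cB_3$ whose root has a value of $\chi_r$ that occurs at least $t$ times in $H$. By Lemma~\ref{lem:root}, $\cB$ is closed. The number of vertices of $H$ that are bad for $\cB$ is at most $t$ times the number of possible values of $\chi_r$, which is a constant.

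If $F\in\cL(\cB)$, then $h_r(H\sqcup F)$ and $h_r(H)$ agree up to $t$, so that $H\sqcup F\in\cP_1$. Existential sentences are preserved under extensions, so $H\sqcup F\in\cP_2$. Both $H$ and $F$ lie in $\cL(\cB_3)$, so $H\sqcup F\in\cP_3$. Thus $(\cB,H)$ is a frame, and Lemma~\ref{lem:frame} applies.
\end{proof}

On large inputs, these testers consult a fixed table and use $n$ only through its residues modulo fixed integers. For a property defined by a sentence, therefore, the running time, too, is independent of $n$ in the unit-cost model.

We record some instances. A \emph{conjunctive query} is an existentially quantified conjunction of relational atoms. Let $\bar f_1,\dots,\bar f_j$ ($j\geq1$) be sequences of binary predicates. The corresponding \emph{path-functional dependency}~\cite{Wed89} states that these predicates are functional, and that no two distinct elements lead to a common element along each of the $\bar f_i$.

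\begin{cor}\label{cor:instances}
The following are testable with one-sided error and $O(1/\eps)$ queries:
\begin{enumerate}
\item[(i)] any Boolean combination of $\Ct$-sentences and conjunctive queries, conjoined with finitely many path-functional dependencies;
\item[(ii)] for any first-order sentence $\phi$ and any sufficiently large $g$, the property of satisfying $\phi$ and having girth at least $g$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The negation of a conjunctive query is a disjunction of negations of connected ones. The negation of a connected query defines a local property. It is closed under lifts, since a match in a lift projects to a match in the original graph.

A path-functional dependency is also local, since any violating pair lies within distance $2|\bar f_1|$. Suppose that it holds in $G$. Functionality passes to any lift of $G$. If two vertices of the lift agree along every $\bar f_i$, then so do their projections, which must therefore coincide. The $\bar f_1$-walks from the two vertices are then lifts of a single walk, and have the same end; so they have the same start. Thus the dependency holds in the lift. Now pass to disjunctive normal form, and apply Theorem~\ref{thm:main}.

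(ii) Take $r$ and $t$ from Theorem~\ref{thm:hanf}, and let $g>2r+1$. In a graph of girth at least $g$, every $r$-ball is a tree. Two such trees whose roots have the same value of $\chi_r$ immerse in each other by Lemma~\ref{lem:tree}, and so are isomorphic. On these graphs, then, $\phi$ coincides with a threshold property. Finally, having girth at least $g$ is a local property closed under lifts.
\end{proof}

If a first-order property is itself closed under lifts, no assumption of locality and no bound on the number of variables is needed.

\begin{thm}\label{thm:lifts}
Every first-order property closed under lifts is testable with one-sided error and $O(1/\eps)$ queries.
\end{thm}

\begin{proof}
Let $\cP$ be such a property, and take $r$ and $t$ from Theorem~\ref{thm:hanf}. Given $H\in\cP$, let $\cB$ be the set of $r$-balls occurring in lifts of $H$. By Lemma~\ref{lem:closed}, $\cB$ is closed. Taking a disjoint union of suitable lifts, we obtain a lift $K$ of $H$ in which every ball of $\cB$ occurs at least $t$ times. Then $K\in\cP$, and Theorem~\ref{thm:hanf} gives $K\sqcup F\in\cP$ for all $F\in\cL(\cB)$. Both $H$ and $K$ belong to $\cL(\cB)$, so their orders are multiples of the period. Apply Lemma~\ref{lem:frame}.
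\end{proof}

Lastly, we remove the thresholds. The next theorem covers, for example, sentences that compare the cardinalities of $\Ct$-definable sets. It also covers the aggregate--combine--readout graph neural networks of~\cite{BKM20}, whatever functions they employ. For, by induction on $i$, the state of a vertex $v$ after $i$ layers of such a network depends only on $\chi_i(v)$ and the histogram $h_i$.

\begin{thm}\label{thm:hist}
Suppose that membership in $\cP$ depends only on the histogram $h_R$, for some fixed $R$. Then $\cP$ is testable with $O(1/\eps^2)$ queries. Moreover, for some constant $c>0$, the tester accepts with probability at least $2/3$ every graph $G$ with $\dist(G,\cP)\leq c\,\eps|G|$.
\end{thm}

\begin{proof}
We may assume that $R\geq3$, and that $\cP$ has a member of the given order $n$. Let $\delta(G)$ be the minimum of $\|h_R(G)-h_R(H)\|$ over all members $H$ of $\cP$ of order $n$. A set of $j$ modifications affects the $R$-balls of at most $2b_Rj$ vertices. Combining this with Theorem~\ref{thm:splice}, applied to the set of all $1$-balls, we obtain
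\[
\delta(G)/4b_R\;\leq\;\dist(G,\cP)\;\leq\;C\,\delta(G).
\]
Put $\eta=\eps/2C$. The number of colours is constant, so $O(1/\eta^2)$ random vertices suffice to estimate $h_R(G)/n$, and hence $\delta(G)/n$, to within $\eta/2$ with probability $2/3$. Accept if the estimate of $\delta(G)/n$ is at most $\eta$. When the estimate is accurate, we accept every $G$ with $\dist(G,\cP)\leq\eta n/8b_R$, and we accept only graphs with $\dist(G,\cP)\leq3C\eta n/2<\eps dn$.
\end{proof}

\section{Three Variables}\label{sec:three}

It remains to show that two variables are the limit. We rely on two published results. Call a graph a \emph{$\xi$-expander} if every set $U$ containing at most half its vertices is left by at least $\xi|U|$ edges. A class of graphs is \emph{hyperfinite} if, for every $\delta>0$, there exists $\kappa$ such that each member $G$ can be broken into components of order at most $\kappa$ by deleting at most $\delta|G|$ edges.

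\begin{thm}[\cite{AKP24}]\label{thm:akp}
There exist $D\geq1$, $\xi>0$, and a first-order sentence $\theta$ over a signature of binary predicates, such that $\theta$ has arbitrarily large finite models of degree at most $D$, and all its finite models of degree at most $D$ are $\xi$-expanders.
\end{thm}

\begin{thm}[\cite{FPS19}]\label{thm:fps}
Every infinite testable property of plain graphs of bounded degree contains an infinite hyperfinite subproperty.
\end{thm}

We first reduce the number of variables in $\theta$, and then encode its models as plain graphs. Both steps use the fact that, by reusing variables, $\FO^3$ can say that there is a walk of a given length from $x$ to $y$ whose successive vertices satisfy given $\FO^3$-formulas with one free variable. In particular, it can express any fixed bound on the distance between $x$ and $y$.

\begin{lem}\label{lem:marks}
There is an $\FO^3$-sentence $\theta_1$, over the signature of $\theta$ together with unary predicates $P_1,\dots,P_m$, which has arbitrarily large finite models, and all of whose finite models are $\xi$-expanders of degree at most $D$. In each model, every vertex satisfies exactly one $P_i$, called its \emph{mark}; the mark determines the label of the vertex; and distinct vertices within distance $2$ have different marks.
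\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:hanf} to $\theta$, with degree bound $D$, to obtain $r$ and $t$. There are numbers $a_B\leq t$, one for each $r$-ball $B$ of degree at most $D$, such that infinitely many models of $\theta$ have ball counts agreeing with $(a_B)$ up to $t$. Let $\theta_1$ state the following, where balls are taken in the original signature.
\begin{enumerate}
\item[(i)] Each vertex has exactly one mark, and has the label that we associate with that mark.
\item[(ii)] Distinct vertices within distance $2r$ have different marks.
\item[(iii)] Each vertex has an $r$-ball $B$ with $a_B>0$.
\item[(iv)] If $a_B=t$, then at least $t$ marks occur on vertices with $r$-ball $B$. If $a_B<t$, then exactly $a_B$ marks occur on such vertices, and no two such vertices have the same mark.
\end{enumerate}
Conditions (i) and (ii) are expressible in $\FO^3$. Given these, the vertices in the $r$-ball of $x$ have distinct marks. The ball is therefore determined by the mark of $x$, by the set of marks occurring within distance $r$ of $x$, and by the truth values of the formulas
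\[
\exists y\exists z\,\big(\delta_r(x,y)\wedge\delta_r(x,z)\wedge P_i(y)\wedge P_j(z)\wedge Q(y,z)\big),
\]
where $Q$ is a binary predicate and $\delta_r$ expresses distance at most $r$. Hence ``the $r$-ball of $x$ is $B$'' is expressible in $\FO^3$, and so are (iii) and (iv).

Any finite model of $\theta_1$ has degree at most $D$, by (iii), and has ball counts agreeing with $(a_B)$ up to $t$, by (iv). It therefore satisfies $\theta$. Conversely, take any of our infinitely many models of $\theta$. For each $B$, give private marks to $a_B$ vertices with $r$-ball $B$, and then mark the other vertices greedily so as to satisfy (i) and (ii). This requires only a bounded number $m$ of marks.
\end{proof}

\begin{thm}\label{thm:three}
There is an $\FO^3$-sentence in the language of plain graphs which, for every $d\geq3$, defines a property of graphs of degree at most $d$ that is not testable.
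\end{thm}

\begin{proof}
Let $A$ be a model of $\theta_1$ with at least two vertices. Then $A$ is connected. Write $i(v)$ for the index of the mark of $v$, and define the \emph{kind} of an edge $uv$ to be the set
\[
\big\{\,(i(u),\lambda(u,v),i(v)),\ (i(v),\lambda(v,u),i(u))\,\big\}.
\]
Edges sharing a vertex have different kinds. Number the possible kinds $m+2,\dots,\ell$.

We encode $A$ as a plain graph $A^*$. Replace each vertex $v$ by a path $v_0v_1\cdots v_j$, where $j$ is the largest kind of an edge at $v$. Add one further vertex adjacent to $v_{i(v)}$ and $v_{i(v)+1}$, forming a triangle. For each edge $uv$ of $A$, of kind $j$ say, join $u_j$ to $v_j$. The graph $A^*$ has degree at most $3$. Its leaves are exactly the vertices $v_0$, and its only triangles are those just mentioned. Define the \emph{level} of a vertex to be its distance from the nearest leaf; then $v_j$ has level $j$.

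Being a leaf, having a given level, and lying on a triangle are all expressible in $\FO^3$. So, therefore, are the following.
\begin{itemize}
\item $P_i^*(x)$: the nearest vertex to $x$ that lies on a triangle is at distance exactly $i$.
\item $E_j(x,y)$: we have $x\neq y$, and there is a walk from $x$ to $y$ whose successive vertices have levels $0,1,\dots,j,j,\dots,1,0$.
\end{itemize}
In $A^*$, the formula $P_i^*(v_0)$ holds just when $i(v)=i$, and $E_j(u_0,v_0)$ holds just when $uv$ is an edge of kind $j$. The marks determine the vertex labels, and the kind of an edge, together with the marks of its ends, determines its dart labels. Thus each binary predicate $Q$ of $A$ is defined on the leaves of $A^*$ by a disjunction $Q^*(x,y)$ of formulas of the forms $x=y\wedge P_i^*(x)$ and $E_j(x,y)\wedge P_i^*(x)\wedge P_{i'}^*(y)$. This disjunction does not depend on $A$.

Let $\theta^*$ be obtained from $\theta_1$ by relativizing its quantifiers to leaves, substituting the starred formulas for the predicates, and adding that every vertex is within distance $\ell$ of a leaf. Since the starred formulas have at most two free variables, $\theta^*$ can be written in $\FO^3$. It holds in all the graphs $A^*$, and so defines an infinite property for each $d\geq3$.

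Now let $G$ be any model of $\theta^*$ of order $n$ and degree at most $d$. The starred formulas define a model $A$ of $\theta_1$ on the leaves of $G$. We have $|A|\geq n/b_\ell$, and vertices adjacent in $A$ are within distance $2\ell+1$ in $G$. Suppose that deleting at most $\delta n$ edges breaks $G$ into components of order at most $\kappa$, and that $n\geq2\kappa b_\ell$. Each component then contains at most half the vertices of $A$. By expansion, at least $\xi|A|/2$ edges of $A$ join different components. On the other hand, every such edge has an end within distance $2\ell+1$, in $G$, of an end of a deleted edge; so there are at most $2\delta nDb_{2\ell+1}$ of them. Hence
\[
\delta\;\geq\;\frac{\xi}{4D\,b_\ell\,b_{2\ell+1}}.
\]
No infinite class of models of $\theta^*$ is therefore hyperfinite, and the result follows from Theorem~\ref{thm:fps}.
\end{proof}

Graphs of degree at most $2$ form a hyperfinite class, so all their properties are testable~\cite{NS13}. Together with Theorems~\ref{thm:main} and~\ref{thm:three}, this completes the classification.

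\begin{cor}
Let $k,d\geq1$. All $\FO^k$-definable properties of plain graphs of degree at most $d$ are testable if and only if $k\leq2$ or $d\leq2$. The same is true with $\mathcal C^k$ in place of $\FO^k$.
\end{cor}

\begin{thebibliography}{BKM{+}20}

\bibitem[AH18]{AH18}
I.~Adler and F.~Harwath.
Property testing for bounded degree databases.
In \emph{Proc.\ STACS}, 2018.

\bibitem[AKP24]{AKP24}
I.~Adler, N.~K\"ohler and P.~Peng.
On testability of first-order properties in bounded-degree graphs and connections to proximity-oblivious testing.
\emph{SIAM J.\ Comput.}, 53, 2024. arXiv:2304.03810.

\bibitem[AS26]{AS26}
I.~Adler and J.~Stimpson.
Constant time testability of first-order logic with modulo counting on finitary graphs.
arXiv:2605.10841, 2026.

\bibitem[BC15]{BC15}
C.~Bordenave and P.~Caputo.
Large deviations of empirical neighborhood distribution in sparse random graphs.
\emph{Probab.\ Theory Related Fields}, 163, 2015.

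\bibitem[BKM{+}20]{BKM20}
P.~Barcel\'o, E.~V.~Kostylev, M.~Monet, J.~P\'erez, J.~Reutter and J.~P.~Silva.
The logical expressiveness of graph neural networks.
In \emph{Proc.\ ICLR}, 2020.

\bibitem[Cal96]{Cal96}
D.~Calvanese.
Finite model reasoning in description logics.
In \emph{Proc.\ KR}, 1996.

\bibitem[FPS15]{FPS15}
H.~Fichtenberger, P.~Peng and C.~Sohler.
On constant-size graphs that preserve the local structure of high-girth graphs.
In \emph{Proc.\ APPROX/RANDOM}, 2015.

\bibitem[FPS19]{FPS19}
H.~Fichtenberger, P.~Peng and C.~Sohler.
Every testable (infinite) property of bounded-degree graphs contains an infinite hyperfinite subproperty.
In \emph{Proc.\ SODA}, 2019. arXiv:1811.02937.

\bibitem[FSV95]{FSV95}
R.~Fagin, L.~Stockmeyer and M.~Y.~Vardi.
On monadic NP vs.\ monadic co-NP.
\emph{Inform.\ and Comput.}, 120, 1995.

\bibitem[GR02]{GR02}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
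\emph{Algorithmica}, 32, 2002.

\bibitem[GR11]{GR11}
O.~Goldreich and D.~Ron.
On proximity-oblivious testing.
\emph{SIAM J.\ Comput.}, 40, 2011.

\bibitem[Hof52]{Hof52}
A.~J.~Hoffman.
On approximate solutions of systems of linear inequalities.
\emph{J.\ Res.\ Nat.\ Bur.\ Standards}, 49, 1952.

\bibitem[IL90]{IL90}
N.~Immerman and E.~Lander.
Describing graphs: a first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}. Springer, 1990.

\bibitem[KP17]{KP17}
G.~Kourtis and I.~Pratt-Hartmann.
Adding path-functional dependencies to the guarded two-variable fragment with counting.
\emph{Log.\ Methods Comput.\ Sci.}, 13(4:4), 2017.

\bibitem[LL23]{LL23}
N.~Lazarovich and A.~Levit.
Virtually free groups are stable in permutations.
\emph{Groups Geom.\ Dyn.}, 17, 2023. arXiv:2103.05583.

\bibitem[NS13]{NS13}
I.~Newman and C.~Sohler.
Every property of hyperfinite graphs is testable.
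\emph{SIAM J.\ Comput.}, 42, 2013.

\bibitem[Ott04]{Ott04}
M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Ann.\ Pure Appl.\ Logic}, 130, 2004.

\bibitem[Pra07]{Pra07}
I.~Pratt-Hartmann.
Complexity of the guarded two-variable fragment with counting quantifiers.
\emph{J.\ Logic Comput.}, 17, 2007.

\bibitem[Sta83]{Sta83}
J.~R.~Stallings.
Topology of finite graphs.
\emph{Invent.\ Math.}, 71, 1983.

\bibitem[Wed89]{Wed89}
G.~Weddell.
A theory of functional dependencies for object-oriented data models.
In \emph{Proc.\ DOOD}, 1989.

\end{thebibliography}

\end{document}
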